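\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{The cone conjecture for 3-folds of positive anticanonical Iitaka dimension in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}

\newtheorem{theorem}{Theorem}[section]
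\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

This paper proves the Morrison--Kawamata cone conjecture, in characteristic $p>3$, for all 3-dimensional klt Calabi--Yau pairs whose anticanonical divisor has positive Iitaka dimension. (The conjecture is recalled in Section \ref{s-conj}.)

The starting point is a theorem of Prendergast-Smith \cite{PS}. For a $\Q$-factorial terminal Gorenstein 3-fold $X$ in characteristic 0 with $-K_X$ semiample of positive Iitaka dimension, he showed that the effective movable cone is a union of nef cones, finite in number modulo pseudo-automorphisms. F.~Xu \cite{Xu1} has since proved the full conjecture in characteristic 0 whenever $\kappa(-K_X)\geq \dim X-2$. Both results depend on automorphisms of the generic fibre of the anticanonical fibration, and for K3 fibres these come from the Torelli theorem. In characteristic $p$ the generic fibre lives over an imperfect field. A regular surface with trivial canonical class over such a field need not even be geometrically normal \cite{WZ}, so the Torelli theorem does not apply. Our main result is that the conjecture holds nevertheless.

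\begin{theorem} \label{t-main}
Let $(X,\Delta)$ be a $3$-dimensional klt Calabi--Yau pair over an algebraically closed field of characteristic $p>3$, with $\kappa(-K_X)>0$. Then:
\begin{enumerate}
\item $\Mov{X}^e$ is the union of the effective nef cones of the small $\Q$-factorial modifications of $X$, and these cones form finitely many orbits under $\PsAut(X,\Delta)$;
\item $\Aut(X,\Delta)$ acts on $\Nef{X}^e$ with a rational polyhedral fundamental domain;
\item $\PsAut(X,\Delta)$ acts on $\Mov{X}^e$, and on the effective cone $B^e(X)$, with a rational polyhedral fundamental domain.
\end{enumerate}
If $X$ is any $\Q$-factorial klt projective $3$-fold over such a field with $-K_X$ semiample of positive Iitaka dimension, and $X\to S$ is the anticanonical contraction, then the same statements hold for the groups $\PsAut(X/S)$ and $\Aut(X/S)$.
\end{theorem}

The proof also carries Kawamata's finiteness theorem for 3-dimensional fibre spaces \cite{Kawamata} over to characteristic $p$, with a boundary allowed.

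\begin{theorem} \label{t-rel}
Let $(X/Z,\Delta)$ be a $3$-dimensional klt Calabi--Yau pair over an algebraically closed field of characteristic $p>3$, with $Z$ projective of positive dimension. Then $X$ has finitely many small $\Q$-factorial modifications over $Z$ modulo $\PsAut(X/Z,\Delta)$, and $\Aut(X/Z,\Delta)$ acts on $\Nef{X/Z}^e$ with a rational polyhedral fundamental domain. Consequently a projective klt $3$-fold pair of positive Kodaira dimension over such a field has finitely many minimal models up to isomorphism.
\end{theorem}

Both theorems are deduced from the next one, which has no restriction on $p$ or on $\dim X$.

\begin{theorem} \label{t-key}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair over an algebraically closed field of characteristic $p>0$, which has a terminal model. Let $f:X\to S$ be a contraction of relative dimension $n\leq 2$ with $\dim S>0$ and $K_X+\Delta\sim_{\Q,S}0$. If $n=2$, assume that the generic fibre is geometrically reduced. Let $A$ be an ample divisor on $S$. Then there are prime divisors $C_1,\ldots,C_s$ on $X$ with the following property: for every $\Q$-divisor $D$ which is big over $S$, there is $g\in\PsAut(X/S,\Delta)$ such that
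\[
g_*D\equiv \sum_i a_iC_i-t f^*A \qquad\text{with } a_i\geq 0,\ t\geq 0 .
\]
\end{theorem}

Two cases are left open. We do not treat pairs with $\kappa(-K_X)=0$. We also do not prove Theorems \ref{t-main} and \ref{t-rel} for $p=2,3$; the only thing missing there is the minimal model theory quoted in Theorem \ref{t-mmp}. Note also that in the Gorenstein setting of \cite{PS} every small $\Q$-factorial modification is over $S$. That assertion is false for klt 3-folds: a $\Q$-factorial toric Fano 3-fold with a small contraction has $S=X$.

In Section \ref{s-main} we deduce Theorems \ref{t-main} and \ref{t-rel} from Theorem \ref{t-key}. Section \ref{s-pol} contains the substitute for the Torelli theorem. Over a finitely generated field, we use Frobenius to show that a polarisation of bounded degree embeds the generic fibre with equations of bounded height. There are only finitely many such equations, and two embeddings with the same image differ by an automorphism. Section \ref{s-generic} turns this into a statement about the big cone of the generic fibre, and Section \ref{s-lift} lifts that statement to $X$.

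\section{The cone conjecture} \label{s-conj}

Except in Sections \ref{s-pol} and \ref{s-generic}, varieties are normal and projective over an algebraically closed field $k$ of characteristic $p>0$. A {\it contraction} is a morphism $h:X\to Z$ with $h_*\cO_X=\cO_Z$. We follow the notation of \cite{PS}. In the space $N^1(X/Z)$ of $\R$-Cartier divisors modulo numerical equivalence over $Z$, we have the nef cone $\Nef{X/Z}$, the closed movable cone $\Mov{X/Z}$, and the cone $B^e(X/Z)$ spanned by effective divisors. A superscript $e$ on the first two denotes intersection with the third. We drop $Z$ when it is a point.

A {\it small $\Q$-factorial modification} (SQM) of $X$ over $Z$ is a birational map over $Z$ to a $\Q$-factorial variety $X'$ which is an isomorphism in codimension 1. Proper transform places $\Nef{X'/Z}$ inside $\Mov{X/Z}$, and two SQMs whose ample cones meet are isomorphic as SQMs.

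Boundaries are effective, and have rational coefficients unless we say otherwise. A {\it klt Calabi--Yau pair} $(X/Z,\Delta)$ consists of a $\Q$-factorial klt pair and a contraction $X\to Z$ with $K_X+\Delta\equiv_Z0$. The automorphisms and pseudo-automorphisms of $X$ over $Z$ that preserve $\Delta$ form the groups $\Aut(X/Z,\Delta)$ and $\PsAut(X/Z,\Delta)$. (A real Calabi--Yau boundary can be perturbed to a rational one without changing these groups.) A klt pair is {\it terminal} if all exceptional divisors over it have log discrepancy greater than 1. A {\it terminal model} of $(X,\Delta)$ is a crepant birational morphism to it from a $\Q$-factorial terminal pair.

\begin{conjecture}
If $(X/Z,\Delta)$ is a klt Calabi--Yau pair, then the actions of $\Aut(X/Z,\Delta)$ on $\Nef{X/Z}^e$ and of $\PsAut(X/Z,\Delta)$ on $\Mov{X/Z}^e$ have rational polyhedral fundamental domains.
\end{conjecture}
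Here a fundamental domain is a subcone $\Pi$ whose translates cover the cone, such that $\Pi$ and $g_*\Pi$ have disjoint interiors unless $g_*=1$.

We produce fundamental domains by means of Looijenga's results. For an open convex cone $C$ in a vector space with a lattice, let $C^+$ be the convex hull of the rational points of $\overline C$.

\begin{lemma}[Looijenga] \label{l-loo}
Suppose that $\overline C$ contains no line, and that a group $\Gamma$ acts linearly, preserving $C$ and the lattice. Let $\Pi\subset C^+$ be a rational polyhedral cone such that $\Gamma\cdot\Pi$ contains a dense subset of $C$. Then $\Gamma\cdot\Pi=C^+$, and $\Gamma$ has a rational polyhedral fundamental domain on $C^+$.
\end{lemma}
{\bf Proof:} Let $\Pi'\subset C\cup\{0\}$ be a rational polyhedral cone of full dimension. By the Siegel property \cite[Theorem 3.8]{Looijenga}, there are only finitely many distinct sets $\gamma\Pi\cap\Pi'$. Their union is closed and dense in $\Pi'$, so equals $\Pi'$. Hence $\Gamma\cdot\Pi\supset C$. Under this hypothesis the conclusions are \cite[Proposition-Definition 4.1, Application 4.14]{Looijenga}. \quad QED

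\medskip
For groups of pseudo-automorphisms, the lattice will be that of Weil divisor classes.

The conjecture is due to Morrison \cite{Morrison}, Kawamata \cite{Kawamata} and Totaro \cite{Totaro}. In characteristic 0 it is known for surface pairs \cite{Sterk,Kawamata,Totaro} and for pairs with $\kappa(-K_X)\geq\dim X-2$ \cite{Xu1}. Granting the existence of good minimal models, it is also known for rationally connected pairs \cite{Xu2}. Finiteness of SQMs in relative dimension at most 2 is proved in characteristic 0 in \cite{Kawamata,LZ,Li,MS}. In positive characteristic, the results we know of in the literature concern surfaces, abelian varieties and particular examples. See \cite{LM,BLvL} for K3 surfaces and \cite{BMS} for Enriques surfaces.

\section{Proof of Theorems \ref{t-main} and \ref{t-rel}} \label{s-main}

In this section we assume Theorem \ref{t-key}. The passage from a cone of effective divisors to the conjecture follows Li--Zhao \cite{LZ}, Gachet--Lin--Stenger--Wang \cite{GLSW} and F.~Xu \cite{Xu1}. We give the arguments in order to check that the following known results suffice.

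\begin{theorem} \label{t-mmp}
Let $p>3$. Let $(X,B)$ be a $\Q$-factorial klt $3$-fold pair with real boundary, $X\to Z$ a contraction, and $H$ the pullback of an ample Cartier divisor on $Z$.
\begin{enumerate}
\item[(a)] If $K_X+B$ is pseudoeffective over $Z$, some $(K_X+B)$-MMP over $Z$ ends with a minimal model.
\item[(b)] Finitely many exceptional divisors have log discrepancy at most $1$. Any set of them is the set of exceptional divisors of a birational morphism from a $\Q$-factorial variety. In particular terminal models exist.
\item[(c)] If $K_X+B$ is nef over $Z$, then $K_X+B+6H$ is nef. In a rational polytope of klt boundaries, those $B'$ with $K_X+B'$ nef over $Z$ form a rational polytope.
\item[(d)] If $B$ is rational and $D$ is a semiample $\Q$-divisor, then $(X,B+D')$ is klt for some effective $D'\sim_\Q D$.
\item[(e)] Let $B$ be rational. If $K_X+B$ is pseudoeffective, then $\kappa(K_X+B)\geq0$. If $K_X+B$ is nef, and has $\kappa\geq1$ or nef dimension at most $2$, then it is semiample.
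\end{enumerate}
\end{theorem}
Parts (a)--(c) are the minimal model program, the cone theorem and their standard consequences: see \cite{Birkar,BW,HNT} for $p>5$ and \cite{HW} for $p=5$. Part (d) is \cite{Tanaka1}, and (e) is the main result of \cite{ZXu}. The nef dimension is computed after an uncountable extension of $k$. It is at most 2 if a curve of degree zero passes through a general point.

\begin{lemma} \label{l-mm}
Let $W$ be a smooth projective variety over an algebraically closed field, and $D$ a nef Cartier divisor such that $K_W+mD$ is not pseudoeffective for any $m>0$. Then a curve $R$ with $D\cdot R=0$ passes through a general point of $W$.
\end{lemma}
{\bf Proof:} Take $m=2\dim W$. By the duality between pseudoeffective divisors and movable curves \cite[Theorem 2.22]{FL}, there is a covering family of curves $C$ with $(K_W+mD)\cdot C<0$. By bend and break \cite[Theorem 5]{MM}, each point of $C$ lies on a rational curve $R$ with $D\cdot R\leq m(D\cdot C)/(-K_W\cdot C)<1$. \quad QED

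\medskip
\noindent{\bf Assumption 1:} {\it $p>3$, the pair $(X/Z,\Delta)$ is a $3$-dimensional klt Calabi--Yau pair, and either $\dim Z>0$ or $\kappa(-K_X)>0$.}

\medskip
Call an $\R$-divisor $D$ {\it admissible} if $\Delta+\epsilon D\geq0$ for some $\epsilon>0$. For small $\epsilon$ the pair $(X,\Delta+\epsilon D)$ is then klt, and its log canonical class over $Z$ is $\epsilon D$. So Theorem \ref{t-mmp} applies to admissible divisors.

\begin{lemma} \label{l-semiample}
Under Assumption 1 we have $K_X+\Delta\sim_{\Q,Z}0$, and an admissible divisor which is nef over $Z$ is semiample over $Z$.
\end{lemma}
{\bf Proof:} By (c) it is enough to treat an admissible $\Q$-divisor $D$ which is nef over $Z$. Put $B=\Delta+\epsilon D$ with $\epsilon>0$ small and rational.

Suppose $\dim Z>0$. By (c), (d) and (e), the divisor $K_X+B+6H$ is nef and has $\kappa\geq0$. So $K_X+B+7H$ has $\kappa\geq1$, and is semiample. Thus $K_X+B$ is semiample over $Z$. The case $D=0$ gives the first assertion, and the second follows.

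Suppose $Z$ is a point. Then $K_X+\Delta\sim_\Q0$ by (e). If the admissible divisor $D-t\Delta$ is pseudoeffective for some rational $t>0$, then it has $\kappa\geq0$, so $\kappa(D)\geq\kappa(\Delta)\geq1$. Otherwise $K_X+mD$ is never pseudoeffective, and Lemma \ref{l-mm}, applied on a resolution, shows that $D$ has nef dimension at most 2. In both cases (e) applies. \quad QED

\medskip
It follows that a birational contraction $\phi:X\dashrightarrow X'$ over $Z$ to a $\Q$-factorial variety is crepant for $\Delta$ and $\phi_*\Delta$, and preserves Assumption 1. Call $\phi$ a {\it model} of $D$ over $Z$ if $\phi_*D$ is nef over $Z$ and, on a common resolution, the pullback of $D$ is at least the pullback of $\phi_*D$. Given a rational polytope of admissible divisors, those having $\phi$ as a model form a rational polytope, by (c). The next argument is that of \cite[Lemma 7.1]{BCHM}.

\begin{lemma} \label{l-geography}
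Under Assumption 1, let $\cP$ be a rational polytope of admissible divisors. There are finitely many maps $\phi_i$ such that every $D\in\cP$ which is pseudoeffective over $Z$ has some $\phi_i$ as a model over $Z$.
\end{lemma}
{\bf Proof:} We use induction on $\dim\cP$, for all $X$ and $Z$ at once. Dimension 0 is (a). The pseudoeffective part of $\cP$ is compact, so we may work near one of its points $D_0$. Run a terminating $D_0$-MMP over $Z$. Its steps are $D$-negative for all $D$ near $D_0$, so we may replace $X$ by the output and assume that $D_0$ is nef over $Z$. By Lemma \ref{l-semiample} there is a contraction $h:X\to T$ over $Z$ with $D_0\sim_{\R,Z}h^*A$, where $A$ is ample over $Z$.

The pair $(X/T,\Delta)$ satisfies Assumption 1. By induction, finitely many maps $\phi_i$ give models over $T$ for all $D'\in\partial\cP$ that are pseudoeffective over $T$. Let $\cP_i\subset\cP$ be the polytope on which $\phi_i$ is a model over $T$. Applying the first part of (c) at its vertices, we find $t_0>0$ such that $\phi_{i*}((1-t)D_0+tD')$ is nef over $Z$ for all $i$, all $D'\in\cP_i$ and all $0\leq t\leq t_0$. Since $D_0$ is pulled back from $T$, the map $\phi_i$ is then a model of $(1-t)D_0+tD'$ over $Z$.

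Every $D\neq D_0$ in $\cP$ near $D_0$ is $(1-t)D_0+tD'$ with $D'\in\partial\cP$ and $0<t\leq t_0$. If $D$ is pseudoeffective over $Z$, then $D'$ is pseudoeffective over $T$, so $D'$ lies in some $\cP_i$. \quad QED

\begin{proposition} \label{p-cover}
Under Assumption 1, let $\Gamma\subset\PsAut(X/Z)$ be a subgroup. Let $Q\subset N^1(X/Z)$ be a cone spanned by finitely many admissible $\Q$-divisors, such that $\Gamma\cdot Q$ contains every rational class which is big over $Z$. Then:
\begin{enumerate}
\item $\Mov{X/Z}^e$ is the union of the effective nef cones of the SQMs over $Z$, and these form finitely many $\Gamma$-orbits;
\item $\Gamma\cap\Aut(X/Z)$ has a rational polyhedral fundamental domain on $\Nef{X/Z}^e$;
\item if $Z$ is a point, $\Gamma$ has rational polyhedral fundamental domains on $\Mov{X}^e$ and $B^e(X)$.
\end{enumerate}
\end{proposition}
{\bf Proof:} 1. A class in $\Mov{X/Z}^e$ is represented by an effective divisor $D$. A $D$-MMP contracts no divisor, because a movable class is nonnegative on a family of curves covering a divisor. So (a) gives the decomposition. By (c), every effective nef class on an SQM is a convex combination of rational nef classes.

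Apply Lemma \ref{l-geography} to the convex hull $\cP$ of the given generators of $Q$, obtaining maps $\phi_i:X\dashrightarrow X_i$. Suppose $D\in\cP$ is ample over $Z$ on an SQM $X'$. Then both $X'$ and some $X_i$ are models of $D$. By the negativity lemma the transforms of $D$ on them have the same pullback to a common resolution, so $X_i\dashrightarrow X'$ is a morphism. It is small and $X'$ is $\Q$-factorial, so it is an isomorphism. Hence only finitely many SQMs have an ample cone meeting $Q$. Call their nef cones $N_1,\ldots,N_r$. Every ample cone contains a rational big class, so the nef cone of every SQM is a translate of some $N_j$.

2. Each cone $Q\cap N_j$ is rational polyhedral by (c), and consists of effective classes by Lemma \ref{l-semiample}. For each $N_j$ in the orbit of $\Nef{X/Z}$, choose $g_j\in\Gamma$ taking $N_j$ to $\Nef{X/Z}$. Let $\Pi\subset\Nef{X/Z}^e$ be spanned by the cones $g_{j*}(Q\cap N_j)$. If $x$ is a rational ample class and $g_*x\in Q$ with $g\in\Gamma$, then $g_*\Nef{X/Z}$ is some $N_j$. The element $g_jg$ preserves the ample cone, so is an automorphism, and it takes $x$ into $\Pi$. Apply Lemma \ref{l-loo} to the ample cone $C$. It gives a fundamental domain on $C^+$, and shows that $C^+\subset\Nef{X/Z}^e$. The reverse inclusion was noted in part 1.

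3. Rational classes that are ample on some SQM are dense in $\Mov{X}$. So the same reasoning applies to the interior of $\Mov{X}$ and the cone spanned by all the $Q\cap N_j$. Finally, the pseudoeffective part of $Q$ is convex, and by Lemma \ref{l-geography} is a finite union of rational polyhedral cones. Hence it is rational polyhedral. It lies in $B^e(X)$ by Lemma \ref{l-semiample}. Lemma \ref{l-loo} for the big cone gives the last claim. \quad QED

\medskip
Theorem \ref{t-key} applies to every 3-dimensional klt Calabi--Yau pair over a positive-dimensional base when $p>3$. Indeed, terminal models exist by (b), and the generic fibre of a contraction to a curve over $k$ is geometrically reduced by MacLane's theorem.

\medskip
\noindent{\bf Proof of Theorem \ref{t-main}:} Run a $\Delta$-MMP $X\dashrightarrow X_1$. By Lemma \ref{l-semiample} the transform $\Delta_1$ is semiample. It defines a contraction $X_1\to S$ with $\dim S=\kappa(-K_X)>0$. Use (b) to extract the divisors contracted by $X\dashrightarrow X_1$. This gives an SQM $X_2$ of $X$ with morphisms $\pi:X_2\to X_1$ and $f:X_2\to S$. The transform $\Delta_2$ of $\Delta$ satisfies $\Delta_2\geq\pi^*\Delta_1\sim_\Q f^*A$, with $A$ ample on $S$. So $-\pi^*\Delta_1$ is admissible.

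Take divisors $C_i$ from Theorem \ref{t-key} for $f$, and let $Q\subset N^1(X_2)=N^1(X)$ be spanned by the $C_i$ and $-\pi^*\Delta_1$. Proposition \ref{p-cover} applies with $\Gamma=\PsAut(X,\Delta)$.

If $X$ is klt and $-K_X$ is semiample, (d) gives a klt boundary $\Delta\sim_\Q-K_X$. We can take $X_2=X_1=X$, and Proposition \ref{p-cover} applies with $\Gamma=\PsAut(X/S)$. \quad QED

\medskip
\noindent{\bf Proof of Theorem \ref{t-rel}:} Apply Theorem \ref{t-key} with $S=Z$, and then Proposition \ref{p-cover} to the cone spanned by the $C_i$. For the last statement, a minimal model of a pair of positive Kodaira dimension is, by (e), a klt Calabi--Yau pair over its canonical model. All other minimal models are SQMs of it over that base. \quad QED

\section{Finiteness of polarisations} \label{s-pol}

In this section and the next we make the following assumption. The prime $p$ is arbitrary.

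\medskip
\noindent{\bf Assumption 2:} {\it $K$ is an infinite finitely generated field of characteristic $p$, and $Y$ is a regular projective $K$-variety of dimension $n\geq1$ with $H^0(Y,\cO_Y)=K$. The effective $\Q$-divisor $\Delta$ has multiplicity less than $1$ at every point of $Y$, and $K_Y+\Delta\sim_\Q0$. We put $G=\Aut_K(Y,\Delta)$.}

\medskip
The class group of a normal variety over $\F_p$ is finitely generated \cite{Kahn}. In particular $\Pic(Y)$ is finitely generated.

\begin{theorem} \label{t-pol}
Suppose that $Y$ is geometrically integral, and fix $\delta>0$. The ample, globally generated line bundles $L$ with $L^n\leq\delta$ form finitely many $G$-orbits in $\Pic(Y)$.
\end{theorem}

Choose a morphism $\overline{\cY}\to\overline U$ of normal projective $\F_p$-varieties with generic fibre $Y\to\operatorname{Spec}K$. Put $d=\dim\overline U\geq1$ and $N=n+d$. Let $U\subset\overline U$ be a smooth open set, with complement of codimension at least 2, over which the morphism is flat. Let $\cY$ be the smooth locus of the preimage of $U$. The generic fibre of $f:\cY\to U$ is still $Y$.

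Fix an effective very ample divisor $H$ on $\overline U$. Put $F=f^*H$, and $\deg D=D\cdot H^{d-1}$ for divisors on $U$. Sections of divisors are regarded as elements of the function field $E=K(Y)$. The space $H^0(U,H)$ generates the field $K$, so it contains a transcendence basis $t_1,\ldots,t_d$. Put $K_0=\F_p(t_1,\ldots,t_d)$.

A prime divisor on $U$ lies either in $H$ or in the zero set of a nonzero polynomial in the $t_i$. Hence:
\begin{equation} \label{e-vert}
\text{every vertical divisor is at most } \divi(u)+eF \text{ for some } 0\neq u\in\F_p[t],\ e\geq0 .
\end{equation}
So we can fix an effective $\Q$-divisor $\cB$ on $\cY$ with $\cB|_Y=\Delta$, and positive integers $c$ and $I$, such that $I\cB$ is integral and
\[
I(K_\cY+\cB)\sim IcF .
\]
A constant is {\it uniform} if it depends only on these choices and $\delta$. From now on $L$ is a line bundle as in Theorem \ref{t-pol}.

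We need one bound on multiplicities:
\begin{equation} \label{e-order}
\text{a nonzero section of $jL$ on $Y_{\overline K}$ has order at most $j\delta$ at any closed point.}
\end{equation}
Indeed, the members of $|L|$ through the point have finite base locus. So $n-1$ of them meet the divisor of the section in a finite scheme. This scheme has length $jL^n$, which is at least the order in question. The same bound follows at the points of $Y$.

Say that a $\Q$-divisor is {\it $\Q$-effective} if it is $\Q$-linearly equivalent to an effective one. For a $\Q$-divisor $\cD$ on $\cY$ put
\[
\mu(\cD)=\sup\{\deg D : D \text{ a $\Q$-divisor on $U$ with $\cD-f^*D$ $\Q$-effective}\}.
\]
This function is homogeneous, does not decrease when a $\Q$-effective divisor is added, and satisfies $\mu(\cD+f^*D)=\mu(\cD)+\deg D$.

\begin{lemma} \label{l-normalise}
$L$ extends to a $\Q$-effective divisor $\cL$ on $\cY$ with $\mu(\cL)$ uniformly bounded above.
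\end{lemma}
{\bf Proof:} Take any extension $\cL_0$. By (\ref{e-vert}), $\mu(\cL_0)>-\infty$. Let $\mathcal H$ be ample on $\overline\cY$. The divisors of $\overline\cY$ outside $\cY$ have images of codimension at least 2. So intersection with $\mathcal H^nF^{d-1}$ defines a linear function on $\Cl(\cY)$. It is nonnegative on effective divisors and takes the value $(\mathcal H|_Y)^n\deg D$ on $f^*D$. Hence $\mu(\cL_0)<\infty$.

Fix prime divisors $P_1,\ldots,P_a$ spanning $\Cl(U)_\Q$. Choose a rational combination $D$ of them with $\cL_0-f^*D$ $\Q$-effective and $\deg D>\mu(\cL_0)-1$. Then $\cL=\cL_0-f^*\lfloor D\rfloor$ is $\Q$-effective, and $\mu(\cL)\leq1+\sum\deg P_i$. \quad QED

\medskip
A divisor $\cD$ on $\cY$ is {\it free} (or {\it very ample}) {\it along $Y$} if the $K$-span of $H^0(\cY,\cD)$ is a basepoint-free (or very ample) linear system on $Y$. Both properties persist when we add a divisor free along $Y$, such as $F$.

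The next lemma combines the Frobenius trace with Castelnuovo--Mumford regularity. This method is due to Keeler \cite{Keeler} and Schwede \cite{Schwede}; it was applied to families by Patakfalvi \cite{Patakfalvi} and Ejiri \cite{Ejiri}.

\begin{lemma} \label{l-trace}
Let $\cM$ be a divisor on $\cY$, and $\Theta$ an effective $\Q$-divisor of multiplicity less than $1$ at every point of $Y$. Put $\cN=\cM-K_\cY-\Theta$. Suppose that a positive multiple of $\cN$ is free along $Y$, and that $\cN|_Y-(n+1)L$ is ample. Then $\cM+(d+1)F$ is very ample along $Y$.
\end{lemma}
{\bf Proof:} Let $q$ be a large power of $p$, and $\Fr$ the absolute $q$-power Frobenius. Put
\[
\cD_q=K_\cY+\lfloor q\cN\rfloor=(1-q)K_\cY+q\cM-\lceil q\Theta\rceil .
\]
The trace gives a map $\Fr_*\cO_\cY(\cD_q)\to\cO_\cY(\cM)$, which is surjective along $Y$. To see this, note that for $q$ large a local equation of $\lceil q\Theta\rceil$ has order less than $q$ at every $y\in Y$. It is therefore part of a basis of the free $\cO_{Y,y}$-module $\Fr_*\cO_{Y,y}$, and some linear form takes it to 1. Every linear form is the trace preceded by a multiplication, which proves surjectivity.

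Let $\mathcal F=\Fr_*\cO_Y(\cD_q)$, and let $V\subset H^0(Y,\cM)$ be the image of $H^0(Y,\mathcal F)$. We show that $V$ is very ample. Choose a finite morphism $\pi:Y\to\P^n_K$ with $\pi^*\cO(1)=L$. For $1\leq i\leq n$ and $q$ large, Serre vanishing gives
\[
H^i(Y,\mathcal F\otimes L^{-i-1})=H^i(Y,\cD_q-q(i+1)L)=0 .
\]
So $\pi_*\mathcal F(-1)$ is 0-regular, hence globally generated. The image $V'\subset H^0(Y,\cM-L)$ of its sections generates $\pi_*\cO_Y(\cM-L)$ as an $\cO_{\P^n}$-module. Therefore $\pi$ and $V'$ embed $Y$ in $\P^n\times\P(V')$. Since $V$ contains $V'\cdot\pi^*H^0(\cO(1))$, it is very ample.

It remains to show that $V$ lies in the span of $H^0(\cY,\cM+(d+1)F)$. Choose $l$ such that $l\cN$ is integral and free along $Y$. Finitely many sections of $l\cN$ on $\cY$ define a finite morphism from $Y$ to a projective space over $K_0$. So each of the modules
\[
\bigoplus_{i\geq0}H^0\big(Y,K_\cY+\lfloor j\cN\rfloor+il\cN\big),\qquad 0\leq j<l,
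\]
is finitely generated over the $K_0$-algebra generated by these sections. Apply (\ref{e-vert}) to the vertical poles of the generators. We obtain $e$, independent of $q$, such that $H^0(Y,\cD_q)$ is spanned over $K_0$ by $H^0(\cY,\cD_q+eF)$.

Now $K_0$ is spanned over $K_0^q$ by the monomials $t^\alpha$ with $0\leq\alpha_i<q$, and these are sections of $qdF$. So for $q\geq e$, the space $H^0(Y,\cD_q)$ is spanned over $K_0^q$ by $H^0(\cY,\cD_q+q(d+1)F)$. The trace is $q^{-1}$-linear and sends the latter space into $H^0(\cY,\cM+(d+1)F)$. \quad QED

\medskip
We apply the lemma to a threshold in order to bound that same threshold. This device goes back to Viehweg; compare \cite{PoS}.

\begin{lemma} \label{l-embed}
There are uniform positive integers $m_1,e_1$ such that, for $\cA=m_1\cL+e_1F$, the divisor $\cA-F$ is very ample along $Y$ and $\cA-I\cB$ is free along $Y$.
\end{lemma}
{\bf Proof:} Put $m=n+2$. Fix a rational $\epsilon\in(0,1)$ with $\mult_y\Delta+\epsilon\delta<1$ for all $y\in Y$. Choose an effective $\mathcal G\sim_\Q\cL$. By (\ref{e-order}), $\Theta=\cB+\epsilon\mathcal G$ has multiplicity less than 1 along $Y$.

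Let $\beta$ be the infimum of the rational $b\geq0$ for which a multiple of $\cL+bF$ is free along $Y$. It is finite by (\ref{e-vert}). For rational $b>\beta$ put $e=\lceil(m-\epsilon)b+c\rceil$ and $\cM=m\cL+eF$. Then
\[
\cM-K_\cY-\Theta\sim_\Q(m-\epsilon)\cL+(e-c)F ,
\]
so Lemma \ref{l-trace} applies. It gives $m\beta\leq e+d+1\leq(m-\epsilon)b+c+d+2$. Letting $b$ tend to $\beta$, we find $\beta\leq(c+d+2)/\epsilon$.

Fix an integer $b>(c+d+2)/\epsilon$, and put $\cL'=m(\cL+bF)$. Apply Lemma \ref{l-trace} with $\Theta=\cB$ and with $\Theta=0$. It shows that $\cL'+(c+d+1)F$ and $K_\cY+\cL'+(d+1)F$ are very ample along $Y$. Take $\cA=I(\cL'+(c+d+2)F)$, and note that $\cA-I\cB\sim I(K_\cY+\cL'+(d+2)F)$. \quad QED

\medskip
Next we bound the equations satisfied by these sections, by a Wronskian argument.

\begin{lemma} \label{l-relations}
Fix positive integers $j$ and $l$. There is a finite set of subspaces of $K^l$, independent of $L$, which contains the space of $K$-linear relations among any $u_1,\ldots,u_l\in H^0(\cY,j\cA)$.
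\end{lemma}
{\bf Proof:} Fix a power $q>jm_1\delta$ of $p$, and put $V=H^0(Y,j\cA)$. We first claim that elements of $V$ which are linearly independent over $K^q$ remain so over $E^q$. Let $\Phi:Y\to Y^{(q)}$ be the relative Frobenius over $K$. As $Y$ is geometrically integral, $Y^{(q)}$ is integral with function field $K\otimes_{K^q}E^q$. At the image of a smooth geometric point $y$, the map $V\otimes_K\cO_{Y^{(q)}}\to\Phi_*\cO_Y(j\cA)$ has fibre $V_{\overline K}\to\cO_y/\mathfrak m_y^{[q]}$. This is injective by (\ref{e-order}). So the map is injective at the generic point, where it is $V\otimes_{K^q}E^q\to E$. This proves the claim.

Fix a basis $\{b_a\}$ of $K$ over $K^q$ lying in $H^0(U,eH)$, with $e$ uniform. The $K$-linear relations among the $u_i$ are the same thing as the $K^q$-linear relations among the $b_au_i$. The latter are spanned by relations of minimal support. So it suffices to show that in a relation of minimal support
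\[
w_0+c_1^qw_1+\cdots+c_h^qw_h=0,\qquad w_i\in H^0(\cY,j\cA+eF),\quad c_i\in K^*,
\]
the $c_i$ lie in a finite set independent of $L$. By minimality and the claim, $w_1,\ldots,w_h$ are linearly independent over $E^q$.

Since $\cA-F$ is very ample along $Y$, the ratios of sections of $\cA$ to one nonzero section $s$ generate $E$ over $\F_p$. So these ratios include a $p$-basis $x_1,\ldots,x_N$ of $E$. Put $\cD=(j+Nq)\cA+eF$. Its sections $s^{j+Nq}x^\alpha$, with $0\leq\alpha_i<q$, span $E$ over $E^q$. After multiplying by $s^{Nq}$, we regard the $w_i$ as sections of $\cD$.

Thus the vector bundle $\mathcal E=\Fr_*\cO_\cY(\cD)$ is generically generated by global sections, where $\Fr$ is the $q$-power Frobenius. Extend $w_1,\ldots,w_h$ to a basis of its generic fibre consisting of global sections, and let $\omega\in H^0(\cY,\det\mathcal E)$ be their wedge product. Replacing $w_i$ by $w_0$ in this product gives $-c_i\omega$, which is therefore also a regular section. Let $P$ be the least effective divisor on $U$ with $\divi(c_i)+P\geq0$ for all $i$. As $f$ is flat, we get $\divi(\omega)\geq f^*P$. Hence
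\[
\deg P\leq\mu(\det\mathcal E).
\]

To compute the determinant, note that $\Fr_*$ multiplies divisors by $q^{N-1}$. So $\det\Fr_*\cO(\cD)\sim\det\Fr_*\cO+q^{N-1}\cD$, and likewise for any other divisor. The dual of $\Fr_*\cO$ is $\Fr_*\cO((1-q)K_\cY)$. Together these give
\[
\det\mathcal E\sim_\Q q^{N-1}\Big(\cD+\frac{q-1}{2}K_\cY\Big).
\]
The divisor $cF-K_\cY$ is $\Q$-effective, and $\cD$ is a uniform positive combination of $\cL$ and $F$. By Lemma \ref{l-normalise}, $\deg P$ is uniformly bounded. The projective $\F_p$-variety $\overline U$ has finitely many effective divisors of bounded degree, and each has finitely many sections. \quad QED

\medskip
\noindent{\bf Proof of Theorem \ref{t-pol}:} Choose $s_0,\ldots,s_{r'}\in H^0(\cY,\cA-I\cB)$ forming a basis of the $K$-span of this space. Extend them by elements of $H^0(\cY,\cA)$ to a basis $s_0,\ldots,s_r$ of the $K$-span of $H^0(\cY,\cA)$. By Lemma \ref{l-embed} we get an embedding $\iota_L:Y\to\P^r_K$ with $\iota_L^*\cO(1)\cong L^{m_1}$. The first $r'+1$ coordinates cut out the subscheme $I\Delta$.

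The image is nondegenerate and geometrically integral, of degree at most $j=m_1^n\lceil\delta\rceil$. So $r\leq j+n$, and the image is cut out set-theoretically by the forms of degree $j$ vanishing on it. These forms are the linear relations among the monomials of degree $j$ in the $s_i$. By Lemma \ref{l-relations}, the triple $(r,r',\iota_L(Y))$ takes finitely many values.

If $L$ and $L'$ give the same triple, then $g=\iota_{L'}^{-1}\circ\iota_L$ belongs to $G$, and $g^*L'^{\,m_1}\cong L^{m_1}$. The torsion subgroup of $\Pic(Y)$ is finite, so the theorem follows. \quad QED

\section{The big cone of the generic fibre} \label{s-generic}

A divisor which is numerically trivial on the generic fibre need not be numerically equivalent to a vertical divisor. So we need a result in $\Pic(Y)_\Q$ rather than in $N^1(Y)$. The idea of working in this space, over a finitely generated field, is F.~Xu's \cite{Xu1}.

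\begin{theorem} \label{t-generic}
Under Assumption 2, suppose that $n=1$, or that $n=2$ and $Y$ is geometrically reduced. There are finitely many effective divisors on $Y$ such that every big class in $\Pic(Y)_\Q$ is $G$-equivalent to a nonnegative rational combination of them.
\end{theorem}

Let $\overline Y$ be the normalisation of $(Y_{\overline K})_{\rm red}$, and $\nu:\overline Y\to Y$ the projection. Pullback by $\nu$ is injective on $\Pic(Y)_\Q$. By \cite[Theorem 4.2]{Tanaka2} we have
\begin{equation} \label{e-tanaka}
K_{\overline Y}+C\sim\nu^*K_Y
\end{equation}
with $C$ effective, and $C$ can be taken nonzero if $Y$ is not geometrically reduced. In that case $n=1$, so $\overline Y\cong\P^1$, $\Pic(Y)_\Q=\Q$, and the theorem is clear. For the rest of this section $Y$ is therefore geometrically integral.

\begin{lemma} \label{l-ample}
For each $\delta$, the ample line bundles $L$ with $L^n=\delta$ form finitely many $G$-orbits.
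\end{lemma}
{\bf Proof:} Put $\overline L=\nu^*L$. There is an $m$, independent of $L$, such that $m\overline L$ is very ample. This is clear for $n=1$. For $n=2$, (\ref{e-tanaka}) gives $K_{\overline Y}\cdot\overline L\leq0$, so $h^2(\overline L)=0$. Riemann--Roch and the nonnegativity of the $\Delta$-genus \cite{Fujita} give
\[
\chi(\cO_{\overline Y})+\tfrac12(\delta-K_{\overline Y}\cdot\overline L)\leq h^0(\overline L)\leq\delta+2 .
\]
So only finitely many Hilbert polynomials occur. Normal polarised surfaces with given Hilbert polynomial are bounded in any characteristic \cite[Theorem 2.1.2]{Kollar85}, which provides $m$.

As $Y$ is normal, $\overline Y\to Y_{\overline K}$ is a finite universal homeomorphism. So for a fixed power $q$ of $p$, the $q$-th powers of local functions on $\overline Y$ come from $Y_{\overline K}$. Hence $qmL$ is globally generated. Now use Theorem \ref{t-pol} and the finiteness of the torsion of $\Pic(Y)$. \quad QED

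\begin{lemma} \label{l-effective}
If $n=2$, every rational nef class $v\in N^1(Y)$ is the class of an effective $\Q$-divisor.
\end{lemma}
{\bf Proof:} We may assume that $v$ is integral and nonzero, with $v^2=0$. Let $T$ be the minimal resolution of $\overline Y$. It suffices to find the divisor on $T$, since we can define it over a finite extension of $K$ and push it forward. By (\ref{e-tanaka}) and minimality, $-K_T\sim_\Q\Gamma$ with $\Gamma\geq0$.

Suppose $\Gamma=0$. Then $T$ is a K3, Enriques, abelian, hyperelliptic or quasi-hyperelliptic surface \cite{BM}. In the first two cases Riemann--Roch applies. On an abelian surface, $v$ is a multiple of the class of an elliptic curve. In the last two cases the Picard number is 2, and the nef cone is spanned by the fibres of two fibrations.

Suppose $\Gamma\neq0$. If $K_T+tv$ is pseudoeffective for some integer $t$, let $P+N$ be its Zariski decomposition. Then $0\leq(P+N)\cdot v=-\Gamma\cdot v\leq0$. So $P\equiv sv$ by the Hodge index theorem, and $(t-s)v\equiv\Gamma+N$ is effective and nonzero. If there is no such $t$, Lemma \ref{l-mm} gives infinitely many curves orthogonal to $v$. A numerical relation among them has the form $E_1\equiv E_2$, with $E_1,E_2$ nonzero effective divisors without common components. Then $E_1^2\geq0$ and $E_1\cdot v=0$, so $E_1$ is proportional to $v$. \quad QED

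\medskip
The next proof uses reduction theory as in Sterk's treatment of K3 surfaces \cite{Sterk}, with Lemma \ref{l-ample} in place of the Torelli theorem.

\begin{lemma} \label{l-numerical}
There are effective divisors $C_1,\ldots,C_s$ such that every big class in $N^1(Y)_\Q$ is $G$-equivalent to a nonnegative rational combination of their classes.
\end{lemma}
{\bf Proof:} We may assume $n=2$. Let $\Lambda$ be the image of $\Pic(Y)$ in $N^1(Y)$, a lattice of signature $(1,\rho-1)$, and let $\mathcal C$ be the positive cone. The nef cone is cut out of $\overline{\mathcal C}$ by the prime divisors $C$ with $C^2<0$. For such a $C$ put $d_C=\dim_KH^0(\cO_C)$. All degrees of line bundles on $C$ are divisible by $d_C$, so $C/d_C$ lies in the dual lattice $\Lambda^*$. If $C$ is not a component of $\Delta$, then $C^2\geq(K_Y+C)\cdot C\geq-2d_C$. So for some constant $c$, the nef cone is cut out by a subset of
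\[
\mathcal R=\{r\in\Lambda^*:-c\leq r^2<0\}.
\]

Let $O$ be the group of isometries of $\Lambda$ preserving $\mathcal C$. By reduction theory \cite[Chapter II]{AMRT} there is a rational polyhedral cone $\Sigma$ with $O\cdot\Sigma=\mathcal C^+$. Only finitely many hyperplanes $r^\perp$ with $r\in\mathcal R$ meet its interior. Indeed, fix generators of $\Sigma$ in $\Lambda$. For such an $r$ there are two of them, $u$ and $v$, for which $a=r\cdot u$ and $b=-r\cdot v$ are positive integers. The projection of $r$ to their span has square
\[
-\frac{a^2v^2+2ab\,(u\cdot v)+b^2u^2}{(u\cdot v)^2-u^2v^2},
\]
and the orthogonal complement of the span is negative definite. So $r^2\geq-c$ bounds $a$, $b$ and the other component of $r$.

These hyperplanes cut $\Sigma$ into rational polyhedral cones $\sigma_1,\ldots,\sigma_l$ of full dimension. A translate $\gamma\sigma_j$, with $\gamma\in O$, lies in the nef cone as soon as its interior contains an ample class. Choose $h_j\in\Lambda$ in the interior of $\sigma_j$. If $\gamma\sigma_j$ lies in the nef cone, then $\gamma h_j$ is ample of square $h_j^2$. The stabiliser of $h_j$ in $O$ is finite, so by Lemma \ref{l-ample} these translates form finitely many $G$-orbits. Let $\sigma$ be the cone spanned by representatives of the orbits. By Lemma \ref{l-loo}, $G\cdot\sigma$ contains every rational nef class.

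Take for the $C_i$ effective divisors spanning $\sigma$ (Lemma \ref{l-effective}), together with all prime divisors orthogonal to some big class of $\sigma$. There are finitely many of the latter: a curve orthogonal to a class of $\sigma$ is orthogonal to the smallest face containing that class, and finitely many curves are orthogonal to a given nef and big class. Given a big rational class with Zariski decomposition $P+N$, move $P$ into $\sigma$. The components of $N$ then appear among the $C_i$. \quad QED

\medskip
\noindent{\bf Proof of Theorem \ref{t-generic}:} Let $W$ be the kernel of $\Pic(Y)_\Q\to N^1(Y)_\Q$. We deal with $W$ by translations, in the manner of \cite[Lemma 3.5]{Kawamata}.

Let $G_0\subset G$ be the subgroup acting trivially on $N^1(Y)$, and $G_1\subset G_0$ the subgroup acting trivially on $W$ as well. Since $G_0$ fixes an ample numerical class, it meets finitely many components of $\Aut(\overline Y)$. The identity component acts trivially on the abelian variety $\Pic^0(\overline Y)_{\rm red}$. So $G_1$ has finite index in $G_0$. The formula $\tau_g(D)=g_*D-D$ defines a homomorphism
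\[
\tau:G_1\to\Hom(N^1(Y)_\Q,W).
\]
Choose $g_1,\ldots,g_e\in G_1$ whose images span the same vector space as $\tau(G_1)$.

We claim that the $\tau_{g_j}(D)$ span $W$ whenever $D$ is big. Suppose first that $D$ is an ample line bundle. The stabiliser of its numerical class in $G$ contains $G_1$ with finite index. So by Lemma \ref{l-ample}, the line bundles numerically equivalent to $D$ form finitely many $G_1$-orbits. Hence the $\tau_g(D)$ form a subgroup of full rank in $W$. In general, a big class on a surface differs from an ample class by a combination of negative curves: take its positive part, and subtract a small divisor which is supported on the curves orthogonal to that part and is negative on each of them. Negative curves are fixed by $G_0$, so every $\tau_g$ vanishes on them. The claim follows.

Let $D\in\Pic(Y)_\Q$ be big. By Lemma \ref{l-numerical} and the claim, after applying an element of $G$ we have
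\[
D=\sum_ia_iC_i+\sum_jb_j\tau_{g_j}(D),\qquad a_i\in\Q_{\geq0},\quad b_j\in\Q .
\]
Applying $\prod_jg_j^{-\lfloor b_j\rfloor}$, we may assume $0\leq b_j<1$. As $\tau_g$ depends only on numerical classes,
\[
D=\sum_ia_i\Big(C_i+\sum_jb_j\tau_{g_j}(C_i)\Big).
\]
The class in brackets is a convex combination of the $2^e$ effective divisors $(\prod_{j\in J}g_j)_*C_i$, where $J\subset\{1,\ldots,e\}$. These divisors, for all $i$ and $J$, have the required property. \quad QED

\section{Lifting from the generic fibre} \label{s-lift}

We return to the field $k$ and the setting of Theorem \ref{t-key}. Write $X_\eta$ for the generic fibre of $f$.

\begin{lemma} \label{l-lift}
If $(X,\Delta)$ is terminal, every automorphism $g$ of $(X_\eta,\Delta|_{X_\eta})$ over $k(S)$ induces an element of $\PsAut(X/S,\Delta)$.
\end{lemma}
{\bf Proof:} Choose $m>0$, a Cartier divisor $N$ on $S$, and a rational $m$-canonical form $\Omega$ on $X$ with divisor $f^*N-m\Delta$. The log discrepancy of a divisorial valuation $v$ of $k(X)$ is
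\[
a(v)=1+\frac{v(\Omega)-v(f^*N)}{m}.
\]
The ratio $u=g^*\Omega/\Omega$ has no zeros or poles on $X_\eta$, so it lies in $k(S)^*$. The valuations $v$ and $gv$ agree on $k(S)$. Therefore $a(g^jv)=a(v)+jv(u)/m$ for all $j\in\Z$. All these numbers are positive, so $v(u)=0$, and $g$ preserves log discrepancies. Since the pair is terminal, the prime divisors of $X$ are exactly the valuations with $a(v)\leq1$. So $g$ permutes them and preserves their coefficients in $\Delta$. \quad QED

\medskip
\noindent{\bf Proof of Theorem \ref{t-key}:} Let $\mathcal V\subset N^1(X)$ be the span of the vertical divisors. Choose an effective Cartier divisor $A'$, linearly equivalent to a multiple of $A$, such that the components $V_j$ of $f^*A'$ span $\mathcal V$. Every element of $\mathcal V$ then has the form
\begin{equation} \label{e-V}
\sum_jc_jV_j-tf^*A,\qquad c_j\geq0,\ t\geq0 .
\end{equation}
If $n=0$ then $\mathcal V=N^1(X)$ and we are done. So let $n\geq1$.

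Suppose first that $(X,\Delta)$ is terminal. The points of $X_\eta$ have codimension at most 2 in $X$. So $X_\eta$ is regular, and $\Delta$ has multiplicity less than 1 at its points \cite[Theorem 2.29]{Kollar13}. Choose a finitely generated subfield $k_0\subset k$ over which $f$, the components of $\Delta$, and a finite set of divisors spanning $N^1(X)$ are defined. Let $Y$ be the generic fibre of the resulting morphism $X_0\to S_0$, over $K=k_0(S_0)$. Then $X_\eta=Y\times_Kk(S)$. Regularity, the multiplicity bound and triviality of line bundles descend along this field extension, so Assumption 2 holds for $Y$.

We may replace $D$ by a numerically equivalent $\Q$-divisor defined over $k_0$. Its restriction to $Y$ is big. By Theorem \ref{t-generic} and Lemma \ref{l-lift}, there is $g\in\PsAut(X/S,\Delta)$ such that $g_*D|_{X_\eta}$ is $\Q$-linearly equivalent to a nonnegative combination of divisors from a fixed finite set of effective divisors. So $g_*D$ differs from the same combination of their closures by an element of $\mathcal V$. By (\ref{e-V}), we can take for the $C_i$ the components of these closures together with the $V_j$.

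In general, let $\pi:(\widetilde X,\widetilde\Delta)\to(X,\Delta)$ be a terminal model, with exceptional prime divisors $E_1,\ldots,E_r$, and put $E=\sum E_j$. Let $\widetilde C_i$ be the divisors just constructed on $\widetilde X$. Given $D$, apply the terminal case to $\pi^*D+E$. We obtain $g\in\PsAut(\widetilde X/S,\widetilde\Delta)$ and $a_i,t\geq0$ with
\[
\Theta:=\sum_ia_i\,g^{-1}_*\widetilde C_i\equiv\pi^*(D+tf^*A)+E .
\]
The negativity lemma gives $\Theta=\pi^*\pi_*\Theta+E\geq E$. So each $g_*E_j$ is one of the $\widetilde C_i$. As $D$ varies, the tuple $(g_*E_1,\ldots,g_*E_r)$ therefore takes finitely many values. Choose elements $g_1,\ldots,g_u$ of $\PsAut(\widetilde X/S,\widetilde\Delta)$ realising these values. For a suitable $l$, the element $h=g_l^{-1}g$ fixes every $E_j$, so it belongs to $\PsAut(X/S,\Delta)$. Moreover
\[
h_*D\equiv\sum_ia_i\,\pi_*(g_l^{-1})_*\widetilde C_i-tf^*A .
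\]
The nonzero divisors among the finitely many $\pi_*(g_l^{-1})_*\widetilde C_i$ therefore have the required property. \quad QED

\begin{thebibliography}{99}
\small

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai. {\it Smooth compactifications of locally symmetric varieties.} 2nd edition, Cambridge University Press (2010).

\bibitem{Birkar} C. Birkar. Existence of flips and minimal models for 3-folds in char $p$. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan. Existence of minimal models for varieties of log general type. {\it J. Amer. Math. Soc.} 23 (2010).

\bibitem{BW} C. Birkar, J. Waldron. Existence of Mori fibre spaces for 3-folds in char $p$. {\it Adv. Math.} 313 (2017).

\bibitem{BM} E. Bombieri, D. Mumford. Enriques' classification of surfaces in char. $p$, II. In {\it Complex analysis and algebraic geometry}, Iwanami Shoten (1977).

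\bibitem{BMS} S. Brandhorst, G. Martin, T. Schnieders. The cone conjecture for Enriques surfaces in any characteristic. arXiv:2604.05827.

\bibitem{BLvL} M. Bright, A. Logan, R. van Luijk. Finiteness theorems for K3 surfaces over arbitrary fields. arXiv:1810.04905.

\bibitem{Ejiri} S. Ejiri. Notes on Frobenius stable direct images. {\it J. Algebra} 633 (2023).

\bibitem{Fujita} T. Fujita. {\it Classification theories of polarized varieties.} Cambridge University Press (1990).

\bibitem{FL} M. Fulger, B. Lehmann. Zariski decompositions of numerical cycle classes. {\it J. Algebraic Geom.} 26 (2017).

\bibitem{GLSW} C. Gachet, H.-Y. Lin, I. Stenger, L. Wang. The effective cone conjecture for Calabi--Yau pairs. arXiv:2406.07307.

\bibitem{HW} C. Hacon, J. Witaszek. The minimal model program for threefolds in characteristic 5. {\it Duke Math. J.} 171 (2022).

\bibitem{HNT} K. Hashizume, Y. Nakamura, H. Tanaka. Minimal model program for log canonical threefolds in positive characteristic. {\it Math. Res. Lett.} 27 (2020).

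\bibitem{Kahn} B. Kahn. Sur le groupe des classes d'un sch\'ema arithm\'etique. {\it Bull. Soc. Math. France} 134 (2006).

\bibitem{Kawamata} Y. Kawamata. On the cone of divisors of Calabi--Yau fiber spaces. {\it Internat. J. Math.} 8 (1997).

\bibitem{Keeler} D. Keeler. Fujita's conjecture and Frobenius amplitude. {\it Amer. J. Math.} 130 (2008).

\bibitem{Kollar85} J. Koll\'ar. Toward moduli of singular varieties. {\it Compositio Math.} 56 (1985).

\bibitem{Kollar13} J. Koll\'ar. {\it Singularities of the minimal model program.} Cambridge University Press (2013).

\bibitem{Li} Z. Li. On the relative Morrison--Kawamata cone conjecture (II). arXiv:2309.04673.

\bibitem{LZ} Z. Li, H. Zhao. On the relative Morrison--Kawamata cone conjecture. arXiv:2206.13701.

\bibitem{LM} M. Lieblich, D. Maulik. A note on the cone conjecture for K3 surfaces in positive characteristic. arXiv:1102.3377.

\bibitem{Looijenga} E. Looijenga. Discrete automorphism groups of convex cones of finite type. {\it Compositio Math.} 150 (2014).

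\bibitem{MM} Y. Miyaoka, S. Mori. A numerical criterion for uniruledness. {\it Ann. of Math.} 124 (1986).

\bibitem{MS} J. Moraga, T. Stark. The geometric cone conjecture in relative dimension two. arXiv:2409.13068.

\bibitem{Morrison} D. Morrison. Compactifications of moduli spaces inspired by mirror symmetry. {\it Ast\'erisque} 218 (1993).

\bibitem{Patakfalvi} Zs. Patakfalvi. Semi-positivity in positive characteristics. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).

\bibitem{PoS} M. Popa, C. Schnell. On direct images of pluricanonical bundles. {\it Algebra Number Theory} 8 (2014).

\bibitem{PS} A. Prendergast-Smith. Finiteness results for 3-folds with semiample anticanonical bundle. arXiv:1008.4467.

\bibitem{Schwede} K. Schwede. A canonical linear system associated to adjoint divisors in characteristic $p>0$. {\it J. Reine Angew. Math.} 696 (2014).

\bibitem{Sterk} H. Sterk. Finiteness results for algebraic K3 surfaces. {\it Math. Z.} 189 (1985).

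\bibitem{Tanaka1} H. Tanaka. Semiample perturbations for log canonical varieties over an $F$-finite field containing an infinite perfect field. {\it Internat. J. Math.} 28 (2017).

\bibitem{Tanaka2} H. Tanaka. Behavior of canonical divisors under purely inseparable base changes. {\it J. Reine Angew. Math.} 744 (2018).

\bibitem{Totaro} B. Totaro. The cone conjecture for Calabi--Yau pairs in dimension 2. {\it Duke Math. J.} 154 (2010).

\bibitem{WZ} C. Wang, L. Zhang. Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields. arXiv:2604.05293.

\bibitem{Xu1} F. Xu. On the cone conjecture for pairs of large Kodaira dimension. arXiv:2405.20899.

\bibitem{Xu2} F. Xu. On the cone conjecture and boundedness of rationally connected pairs. arXiv:2612.18546.

\bibitem{ZXu} Z. Xu. Note on the three-dimensional log canonical abundance in characteristic $>3$. {\it Nagoya Math. J.} 255 (2024).

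\end{thebibliography}
\end{document}
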